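\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\A}{\mathcal A}
\newcommand{\Abb}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\QA}{\mathcal Q_{\mathcal A}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\E}{\mathbf E}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Crm}{\mathrm C}
\newcommand{\Lrm}{\mathrm L}
\newcommand{\Wrm}{\mathrm W}
\newcommand{\Leb}{\mathscr L^d}
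\newcommand{\ac}[1]{{#1}^{\mathrm{ac}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\ddpr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\title[Generalized $\A$-free Young measures]{A short proof of the characterization\\ of generalized $\A$-free Young measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arroyo-Rabasa's duality between generalized Young measures generated by $\A$-free measures and $\A$-quasiconvex integrands. The operator $\A$ has constant rank and arbitrary order, and its wave cone need not be spanning. The singular part is treated by averaging mutually singular translates of the barycenter, which makes the De~Philippis--Rindler theorem unnecessary. A generating sequence then comes from one finite-dimensional separation argument. Neither potentials nor tangent measures are used.
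\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many models in continuum mechanics lead to energies of the form
\[
w\mapsto\int_\Omega f(x,w(x))\dd x,\qquad \A w=0,
\]
where a linear system of PDEs expresses a balance or compatibility law. If $f$ grows linearly, a sequence with bounded energy can only be expected to converge weak-$*$ in the sense of measures, and it may both oscillate and concentrate. A generalized Young measure \cite{DM,AB} records the two effects. One would like to know which of these objects are compatible with the constraint.

For operators of constant rank, the answer is due to \textsc{Arroyo-Rabasa} \cite{AR} and is recalled in Theorem~\ref{thm:char}. The barycenter must be $\A$-free, Jensen's inequality for $\A$-quasiconvex integrands must hold at regular points, and singular concentrations must take place in the span of the wave cone. This paper gives a new proof of that theorem. Its core is the inequality
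\begin{equation}\label{eq:core}
h\Big(z+\int\phi\dd\mu^s\Big)\le h(z)+\int\phi\;h^\#\Big(\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\Big)\dd|\mu^s|,\qquad \phi\ge0,
\end{equation}
for an $\A$-free measure $\mu$ and a Lipschitz $\A$-quasiconvex integrand $h$ with recession function $h^\#$. We derive it from the definition of $\A$-quasiconvexity, with no information on the directions of $\mu^s$.

\subsection{State of the art}
The duality between gradient Young measures and quasiconvex functions was discovered by \textsc{Kinderlehrer \& Pedregal} \cite{KP1,KP2} and extended to constant rank constraints by \textsc{Fonseca \& M\"uller} \cite{FM}. Concentrations of measures were included by \textsc{Kristensen \& Rindler} \cite{KRi} for gradients and by \textsc{De Philippis \& Rindler} \cite{DRbd} for symmetric gradients. \textsc{Ba\'ia, Matias \& Santos} \cite{BMS} treated first-order operators under a density bound on the barycenter.

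The proof of the general theorem in \cite{AR} glues tangent Young measures, shows that the $\A$-free Young measures with a given barycenter form a convex set, and invokes a relaxation theorem. The necessity of the conditions is taken from \cite{ADR}. \textsc{Kristensen \& Rai\c{t}\u{a}} \cite{KRa} found a shorter proof, formulated for a spanning wave cone. They characterize homogeneous Young measures with the help of the potentials of \cite{Ra}, and then pass to the inhomogeneous case by separate approximations of the regular and singular parts. \textsc{Scalabrino} \cite{Sc} has recently streamlined the second stage with a dyadic martingale argument.

All three proofs use two further results. One is the theorem of \textsc{De Philippis \& Rindler} \cite{DR}, which extends \textsc{Alberti}'s rank-one theorem \cite{Al} and places the polar of $\mu^s$ in the wave cone. The other is the theorem of \textsc{Kirchheim \& Kristensen} \cite{KK}, by which $h^\#$ is convex at the points of that cone.

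The rank-one theorem has been avoided before in special cases. \textsc{Rindler} \cite{Ri1,Ri2} did so for gradients by a rigidity argument, keeping a Jensen inequality at singular points among the conditions of the characterization. See also \cite{BCMS} for lower semicontinuity under first-order constraints. Closer to~\eqref{eq:core} is the work of \textsc{Arroyo-Rabasa \& Aussedat} \cite{AA}. They show that the inequalities $h(z+P)\le h(z)+h^\#(P)$ characterize the vectors $P$ of the wave cone. They also reprove the theorem of \cite{DR} for constant rank operators by testing periodic fields against an integrand built from weak-type $\Lrm^1$ estimates. We need neither this integrand nor these estimates.

\subsection{Comments on the proof}
The argument rests on three observations.

First, the average of many mutually singular translates of a periodic $\A$-free measure is again $\A$-free. Averaging makes the absolutely continuous part almost constant and does not change the energy of the singular part. This gives~\eqref{eq:core}. The argument of Kirchheim and Kristensen needs nothing more than this inequality, and we reproduce it in Lemma~\ref{lem:kk}.

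Second, it is enough to approximate finitely many Lipschitz test integrands at a time. The separation can therefore be done in $\R^N$, on all of $\Omega$ at once. The homogeneous characterization and the passage to the inhomogeneous case are both replaced by Lemma~\ref{lem:relax}.

Third, the envelope of a Lipschitz integrand is Lipschitz or identically $-\infty$, whether or not the wave cone is spanning. The non-spanning case thus needs no separate treatment.

To our knowledge, the averaging argument and this way of assembling the proof are new. The other ingredients are adapted from earlier work. Lemma~\ref{lem:loc} is the projection estimate of \cite{FM}. Lemma~\ref{lem:relax} is a vector-valued form of the usual relaxation and convexity arguments \cite{KP1,FM,BFL}. Mollifying the singular part is an idea from \cite{KRa}, and a Jensen inequality for averaged concentrations appears in \cite{Sc}. Sums of almost disjoint concentrations are used in \cite{GR} to prove a convexity result.

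We prove everything we need from these sources. Apart from basic measure theory, we take for granted only Mihlin's multiplier theorem and Morrey's compact embedding.

\subsection{Set-up and main result}
Let $\Omega\subset\R^d$ be open and bounded, and let $W,X$ be finite-dimensional euclidean spaces. We write $B_W$ and $S_W$ for the open unit ball and the unit sphere of $W$. Consider an operator and its symbol,
\[
\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad \Abb(\xi)=\sum_{|\alpha|=k}\xi^\alpha A_\alpha,\qquad A_\alpha\in\mathrm{Lin}(W,X).
\]
We assume that the rank of $\Abb(\xi)$ is the same for all $\xi\in\R^d\setminus\{0\}$. The wave cone and its span are
\[
\Lambda_\A\coloneqq\bigcup_{\xi\neq0}\ker\Abb(\xi),\qquad W_\A\coloneqq\spn\Lambda_\A .
\]
All measures are finite Radon measures, and $\mu=\ac\mu\Leb+\mu^s$ is the Lebesgue decomposition of $\mu$. We call $\mu$ \emph{$\A$-free} if $\A\mu=0$ in the sense of distributions.

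Let $\E(\Omega;W)$ be the space of continuous $f:\Omega\times W\to\R$ such that
\[
Sf(x,\zeta)\coloneqq(1-|\zeta|)\,f\Big(x,\frac{\zeta}{1-|\zeta|}\Big)
\]
extends continuously to $\overline\Omega\times\overline{B_W}$, with the norm $\|f\|\coloneqq\sup|Sf|$. The recession function $f^\infty(x,\cdot)$ is the positively $1$-homogeneous function that equals $Sf(x,\cdot)$ on $S_W$. The integrands that do not depend on $x$ form the space $\E(W)$. For $\mu\in\M(\Omega;W)$ and a Borel set $U\subset\Omega$ we put
\begin{equation}\label{eq:I}
I_f(\mu,U)\coloneqq\int_Uf(x,\ac\mu(x))\dd x+\int_Uf^\infty\Big(x,\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}(x)\Big)\dd|\mu^s|(x).
\end{equation}

\begin{definition}
A \emph{generalized Young measure} $\bm\nu=(\nu,\lambda,\nu^\infty)$ consists of a weak-$*$ measurable family $(\nu_x)_{x\in\Omega}$ of probability measures on $W$ with $\int_\Omega\dpr{|\cdot|,\nu_x}\dd x<\infty$, a non-negative measure $\lambda$ on $\overline\Omega$, and a weak-$*$ $\lambda$-measurable family $(\nu^\infty_x)$ of probability measures on $S_W$. We write $\bm\nu\in\Y_0(\Omega;W)$ if $\lambda(\partial\Omega)=0$.

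A sequence $\{\mu_j\}\subset\M(\Omega;W)$ \emph{generates} $\bm\nu$ if, for every $f\in\E(\Omega;W)$,
\[
I_f(\mu_j,\Omega)\to\ddpr{f,\bm\nu}\coloneqq\int_\Omega\dpr{f(x,\cdot),\nu_x}\dd x+\int_{\overline\Omega}\dpr{f^\infty(x,\cdot),\nu^\infty_x}\dd\lambda(x).
\]
We call $\bm\nu$ a \emph{generalized $\A$-free Young measure} if it is generated by a sequence such that $\A\mu_j\to0$ in $\Wrm^{-k,q}(\Omega)$ for some $1<q<\frac d{d-1}$.
\end{definition}

Let $\Td=\R^d/\Z^d$, and let $\Tcal$ be the space of $\A$-free fields $w\in\Crm^\infty(\Td;W)$ with mean value zero.

\begin{definition}
A locally bounded Borel function $h:W\to\R$ is \emph{$\A$-quasiconvex} if $h(z)\le\int_{\Td}h(z+w(y))\dd y$ for all $z\in W$ and $w\in\Tcal$. It has \emph{linear growth} if $|h|\le C(1+|\cdot|)$, and in that case its \emph{upper recession function} is
\[
h^\#(z)\coloneqq\limsup_{z'\to z,\ t\to\infty}\frac{h(tz')}{t}.
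\]
\end{definition}

The following statement comprises Theorem~1.1 and Corollary~1.1 of \cite{AR}. The hypothesis $\Leb(\partial\Omega)=0$ made there will not be used.

\begin{theorem}\label{thm:char}
A triple $\bm\nu=(\nu,\lambda,\nu^\infty)\in\Y_0(\Omega;W)$ is a generalized $\A$-free Young measure if and only if the following three conditions hold.
\begin{itemize}
\item[(i)] The barycenter $\mu\coloneqq\dpr{\id,\nu}\Leb+\dpr{\id,\nu^\infty}\lambda$ is $\A$-free on $\Omega$.
\item[(ii)] For $\Leb$-almost every $x\in\Omega$, every upper semicontinuous $\A$-quasiconvex $h:W\to\R$ with linear growth satisfies
\[
h(\ac\mu(x))\le\dpr{h,\nu_x}+\ac\lambda(x)\dpr{h^\#,\nu_x^\infty}.
\]
\item[(iii)] For $\lambda^s$-almost every $x\in\Omega$, $\supp\nu^\infty_x\subset W_\A$.
\end{itemize}
In that case $\bm\nu$ is generated by a sequence of $\A$-free measures.
\end{theorem}

\section{Preliminaries}

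The theorem is invariant under translations and dilations, so we assume that $\overline\Omega\subset Q\coloneqq(0,1)^d$. Measures on subsets of $Q$ are extended by zero and, when convenient, regarded as measures on $\Td$. Integrable functions, constants included, are identified with absolutely continuous measures. We fix $1<q<\frac d{d-1}$ and mollifiers $\rho_j\ge0$ supported in $B_{1/j}(0)$.

\subsection{Integrands and Young measures}
An integrand is called \emph{Lipschitz} if it is $L$-Lipschitz in $z$ for some $L$ independent of $x$. Its recession function is then $L$-Lipschitz as well. For a Lipschitz $h:W\to\R$ we have $h^\#(z)=\limsup_{t\to\infty}h(tz)/t$, and we define $I_h$ by~\eqref{eq:I} with $h^\#$ in place of $f^\infty$. In both cases,
\begin{equation}\label{eq:lip}
|I_f(\mu,U)-I_f(\mu',U)|\le L\,|\mu-\mu'|(U).
\end{equation}

Testing with $|z|$ and with integrands linear in $z$ shows that a generating sequence is bounded and converges weak-$*$ to the barycenter. Conversely, for a bounded sequence it suffices to check generation on a dense set of integrands.

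\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] The space $\E(\Omega;W)$ contains a dense sequence of Lipschitz integrands.
\item[(b)] If $\{\mu_j\}$ generates $\bm\nu$ and $|\mu_j-\mu_j'|(\Omega)\to0$, then $\{\mu_j'\}$ generates $\bm\nu$.
\item[(c)] If $h:W\to\R$ is upper semicontinuous with linear growth, there are Lipschitz $f_n\in\E(W)$ with $f_n\downarrow h$ and $f_n^\infty\downarrow h^\#$ pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
The map $S$ is an isometry onto $\Crm(\overline\Omega\times\overline{B_W})$, with inverse
\[
S^{-1}g(x,z)=(1+|z|)\,g\Big(x,\frac z{1+|z|}\Big).
\]
If $g$ is Lipschitz, then $S^{-1}g$ is Lipschitz in $z$ with constant at most $\|g\|_\infty+2\operatorname{Lip}(g)$. This gives (a), and (b) follows from (a) and~\eqref{eq:lip}. For (c), extend $Sh$ by $h^\#$ on $S_W$. The extension is bounded and upper semicontinuous on $\overline{B_W}$, so it is the decreasing limit of Lipschitz functions $g_n$. Take $f_n=S^{-1}g_n$.
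\end{proof}

\subsection{$\A$-quasiconvexity}
We write $\QC$ for the class of Lipschitz $\A$-quasiconvex functions on $W$. If $h\in\QC$, then $h(t\,\cdot)/t\in\QC$ for all $t>0$, so $h^\#\in\QC$ by Fatou's lemma. The \emph{envelope} of an integrand $f$ is
\[
\QA f(x,z)\coloneqq\inf_{w\in\Tcal}\int_{\Td}f(x,z+w(y))\dd y\in[-\infty,f(x,z)].
\]

The quasiconvexity inequality extends to measures.

\begin{lemma}\label{lem:jensen}
If $h\in\QC$ and $\sigma\in\M(\Td;W)$ is $\A$-free, then $h(\sigma(\Td))\le I_h(\sigma,\Td)$.
\end{lemma}

\begin{proof}
Since $\rho_j*\sigma-\sigma(\Td)\in\Tcal$, it suffices to show that
\[
\limsup_{j\to\infty}\int_{\Td}h(\rho_j*\sigma)\dd x\le I_h(\sigma,\Td)
\]
for every measure $\sigma$, $\A$-free or not. By~\eqref{eq:lip}, both sides are continuous in $\sigma$ for the total variation norm. We may therefore assume that $\sigma=b+\sum_{i=1}^mP_i\tau_i$, where $b$ is continuous, $P_i\in W$, and the measures $\tau_i\ge0$ are supported on disjoint compact $\Leb$-null sets.

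Let $U_j$ be the $\frac1j$-neighborhood of these sets, so that $\Leb(U_j)\to0$. Outside $U_j$ we have $\rho_j*\sigma=\rho_j*b$, and $\rho_j*b\to b$ uniformly. For large $j$, the functions $\rho_j*\tau_i$ have disjoint supports. Given $\delta>0$, there is $C_\delta$ such that
\[
h(\zeta+sP_i)\le C_\delta+s\,(h^\#(P_i)+\delta)\qquad\text{for }|\zeta|\le\|b\|_\infty,\ s\ge0 .
\]
Hence the upper limit is at most $\int h(b)\dd x+\sum_i(h^\#(P_i)+\delta)\,\tau_i(\Td)$. Let $\delta\to0$.
\end{proof}

\section{Analysis of constant rank operators}

\subsection{Localization}
Let $\Ncal$ be the space of $\A$-free measures $\sigma\in\M(\Td;W)$ with $\sigma(\Td)=0$. The constant rank assumption enters only through the next lemma.

\begin{lemma}\label{lem:loc}
Let $U\subset Q$ be open and let $\phi\in\Crm_c^\infty(U)$. There is a linear map $R_\phi$, defined for those $\mu\in\M(U;W)$ with $\phi\A\mu\in\Wrm^{-k,q}(\Td)$, such that
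\[
R_\phi\mu\in\Lrm^q(\Td;W)\qquad\text{and}\qquad\phi\mu-R_\phi\mu\in\Ncal .
\]
If $\mu_j\wsto0$ on $U$ and $\phi\A\mu_j\to0$ in $\Wrm^{-k,q}(\Td)$, then $R_\phi\mu_j\to0$ in $\Lrm^q(\Td)$.
\end{lemma}

\begin{proof}
Let $\Pi(\xi)$ be the orthogonal projection onto $\ker\Abb(\xi)$. It is smooth on $\R^d\setminus\{0\}$ because the rank is constant. So is the pseudoinverse $\Abb^\dagger=(\Abb^T\Abb+\Pi)^{-1}\Abb^T$, which is homogeneous of degree $-k$ and satisfies $\Abb^\dagger\Abb=\id-\Pi$. Put $\eta=\phi\mu$ and
\[
R_\phi\mu\coloneqq\eta(\Td)+(2\pi\mathrm i)^{-k}\sum_{\xi\in\Z^d\setminus\{0\}}\Abb(\xi)^\dagger\,\widehat{\A\eta}(\xi)\,\mathrm e^{2\pi\mathrm i\,\xi\cdot x}.
\]
Then $\eta-R_\phi\mu$ has mean value zero, and its Fourier coefficient at $\xi\ne0$ is $\Pi(\xi)\widehat\eta(\xi)$. It is therefore $\A$-free.

By Mihlin's theorem and transference (\cite[Ch.~IV]{St}, \cite[Ch.~VII]{SW}), a multiplier that is smooth away from the origin and homogeneous of degree $-k$, acting on the non-zero frequencies, maps $\Wrm^{-k,q}(\Td)$ boundedly into $\Lrm^q(\Td)$. Thus
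\[
\|R_\phi\mu\|_{\Lrm^q}\le|\eta(\Td)|+C\|\A\eta\|_{\Wrm^{-k,q}}.
\]
The Leibniz rule gives $\A\eta=\phi\A\mu+\sum_{|\beta|<k}\partial^\beta(c_\beta\mu)$, with coefficients $c_\beta\in\Crm^\infty_c(U;\mathrm{Lin}(W,X))$ that depend only on $\phi$ and $\A$. Since the dual exponent $q'$ exceeds $d$, the space $\Wrm^{1,q'}(\Td)$ embeds compactly into $\Crm(\Td)$. Hence measures on $\Td$ belong to $\Wrm^{-1,q}(\Td)$, and their weak-$*$ convergence implies strong convergence in that space. Both assertions follow.
\end{proof}

\subsection{Relaxation}
The next lemma supplies all the oscillations and concentrations that we will need.

\begin{lemma}\label{lem:relax}
Let $U\subset Q$ be open, let $v\in\Lrm^1(U;W)$, and let $F=(f_1,\dots,f_N)$ be a vector of Lipschitz integrands in $\E(U;W)$. The closure of
\[
\Big\{\int_UF(x,v(x)+w(x))\dd x\ :\ w\in\Tcal\Big\}\subset\R^N
\]
contains a non-empty closed convex set $K$ such that
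\begin{equation}\label{eq:support}
\inf_{p\in K}a\cdot p=\int_U\QA(a\cdot F)(x,v(x))\dd x\qquad\text{for all }a\in\R^N .
\end{equation}
\end{lemma}

\begin{proof}
For $w\in\Tcal$ put $G_w(x)\coloneqq\int_{\Td}F(x,v(x)+w(y))\dd y$. Let $K$ be the closure of the set of vectors
\begin{equation}\label{eq:simple}
\int_UG\dd x,\qquad G=\sum_l\one_{E_l}G_{w_l},
\end{equation}
where $\{E_l\}$ is a finite Borel partition of $U$ and $w_l\in\Tcal$. We use the Riemann--Lebesgue lemma in the form
\[
\int_UH(x,nx)\dd x\to\int_U\int_{\Td}H(x,y)\dd y\dd x\qquad\text{for }H\in\Lrm^1(U;\Crm(\Td)).
\]

\emph{Step 1. The inclusion.} Given $G$ as in~\eqref{eq:simple}, let $u_n(x)\coloneqq\sum_l\one_{E_l}(x)w_l(nx)$. Then $\int_UF(x,v+u_n)\dd x\to\int_UG\dd x$. As $F$ is Lipschitz, it suffices to show that the $\Lrm^1(U)$-distance from $u_n$ to $\Tcal$ tends to zero.

Replacing each $\one_{E_l}$ by a suitable $\phi_l\in\Crm_c^\infty(U)$ changes $u_n$ by an arbitrarily small amount in $\Lrm^1$, uniformly in $n$. The fields $w_l(n\,\cdot)$ are $\A$-free and tend weak-$*$ to zero. By Lemma~\ref{lem:loc}, the $\Lrm^q$-distance from $\phi_lw_l(n\,\cdot)$ to $\Ncal\cap\Lrm^q$ tends to zero. Finally, $\Tcal$ is dense in $\Ncal\cap\Lrm^q$ by mollification.

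\emph{Step 2. Convexity.} Let $G,G'$ be as in~\eqref{eq:simple} and let $0<\theta<1$. Let $D_n$ be the set of $x\in U$ such that the fractional part of $nx_1$ is less than $\theta$. The function $\one_{D_n}G+\one_{U\setminus D_n}G'$ is again of the form~\eqref{eq:simple}. Since $\one_{D_n}\wsto\theta$ in $\Lrm^\infty(U)$, its integral tends to $\theta\int_UG+(1-\theta)\int_UG'$.

\emph{Step 3. The identity~\eqref{eq:support}.} The inequality ``$\ge$'' follows from the definition of $\QA$. For the converse, take a sequence $\{w_l\}$ that is dense in $\Tcal$ for the $\Lrm^1$ norm. Each function $\min_{l\le m}a\cdot G_{w_l}$ equals $a\cdot G$ for some $G$ as in~\eqref{eq:simple}. These functions decrease to $\QA(a\cdot F)(x,v(x))$ as $m\to\infty$, and we conclude by monotone convergence.
\end{proof}

\begin{corollary}\label{cor:env}
If $f\in\E(W)$ is Lipschitz, then $\QA f\equiv-\infty$ or $\QA f\in\QC$.
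\end{corollary}

\begin{proof}
An infimum of $L$-Lipschitz functions is $L$-Lipschitz or identically $-\infty$. For $z\in W$ and $w\in\Tcal$, Lemma~\ref{lem:relax} with $U=Q$, $N=1$ and $v=z+w$ gives
\[
\QA f(z)\le\inf_{w'\in\Tcal}\int_Qf(z+w+w')\dd x\le\int_Q\QA f(z+w)\dd x.\qedhere
\]
\end{proof}

\section{Jensen inequalities for the singular part}

\subsection{Averaging translates}
We now prove~\eqref{eq:core}.

\begin{proposition}\label{prop:avg}
Let $U\subset Q$ be open and let $\mu\in\M(U;W)$ be $\A$-free. Suppose that $\mu^s=P\tau$, where $\tau\ge0$ is a singular measure on $U$ and $P:U\to W$ is a bounded Borel map. Then
\begin{equation}\label{eq:avg}
h\Big(z+\int\phi P\dd\tau\Big)\le h(z)+\int\phi\,h^\#(P)\dd\tau
\end{equation}
for all $h\in\QC$, all $z\in W$ and all non-negative $\phi\in\Lrm^1(\tau)$.
\end{proposition}

\begin{proof}
Both sides are continuous in $\phi\in\Lrm^1(\tau)$, so we may assume that $\phi\in\Crm_c^\infty(U)$. Subtracting a constant from $\phi\mu-R_\phi\mu$, we obtain an $\A$-free measure on $\Td$ of the form
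\[
\sigma=b+\phi P\tau,\qquad b\in\Lrm^1(\Td;W),\qquad\int_{\Td}b\dd x=0 .
\]

Let $Z\subset\Td$ be an $\Leb$-null Borel set that carries $\tau$. By Fubini's theorem, $\tau(Z+y)=0$ for almost every $y\in\Td$. Divide $\Td$ into $n^d$ cubes $Q_i$ of side $1/n$. For almost every choice of points $y_i\in Q_i$, we have $\tau(Z+y_i-y_l)=0$ whenever $i\ne l$. Fix such a choice. The translates $\tau(\cdot-y_i)$ are then mutually singular.

The measure
\[
\sigma_n\coloneqq n^{-d}\sum_i\sigma(\cdot-y_i)
\]
is $\A$-free, and $\sigma_n(\Td)=\int\phi P\dd\tau$. By mutual singularity and the homogeneity of $h^\#$, its singular part contributes exactly $\int\phi\,h^\#(P)\dd\tau$ to $I_h(z+\sigma_n,\Td)$. Since $b$ has mean value zero, the density of its absolutely continuous part is
\[
b_n(x)=\sum_i\int_{Q_i}\big(b(x-y_i)-b(x-y)\big)\dd y .
\]
Thus $\|b_n\|_{\Lrm^1}\le\sup_{|y|\le\sqrt d/n}\|b(\cdot-y)-b\|_{\Lrm^1}\to0$. Lemma~\ref{lem:jensen}, applied to $z+\sigma_n$, gives
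\[
h\Big(z+\int\phi P\dd\tau\Big)\le\int_{\Td}h(z+b_n)\dd x+\int\phi\,h^\#(P)\dd\tau .
\]
Let $n\to\infty$.
\end{proof}

Let us call a vector $P\in W$ \emph{admissible} if
\[
h(z+tP)\le h(z)+t\,h^\#(P)\qquad\text{for all }h\in\QC,\ z\in W,\ t\ge0 .
\]

\begin{corollary}\label{cor:adm}
In Proposition~\ref{prop:avg}, the vector $P(y)$ is admissible for $\tau$-almost every $y$. Moreover, every vector of $\Lambda_\A$ is admissible.
\end{corollary}

\begin{proof}
Let $y$ be a Lebesgue point of $P$ with respect to $\tau$. Take $\phi=t\,\one_{B_r(y)}/\tau(B_r(y))$ in~\eqref{eq:avg} and let $r\to0$. Since $h$ and $h^\#$ are Lipschitz, $P(y)$ is admissible.

Next, let $P\in\ker\Abb(\xi)$ with $|\xi|=1$. Let $\tau$ be the surface measure on the section of $Q$ by the hyperplane through its center with normal $\xi$. In $Q$ we have $\A(P\tau)=\Abb(\xi)P\,(\xi\cdot\nabla)^k\tau=0$, so the first assertion applies.
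\end{proof}

\subsection{Convexity at admissible vectors}
The following is the argument of \cite{KK}, applied to admissible vectors.

\begin{lemma}\label{lem:kk}
Let $\gamma$ be a probability measure on $S_W\cap W_\A$ whose barycenter $P_0$ is admissible. Then $h^\#(P_0)\le\dpr{h^\#,\gamma}$ for all $h\in\QC$.
\end{lemma}

\begin{proof}
Let $g\in\QC$ be positively $1$-homogeneous, so that $g^\#=g$, and let $P$ be admissible. The function
\[
t\mapsto g(z+tP)-t\,g(P)=g(z+tP)-g(tP),\qquad t\ge0,
\]
is non-increasing and bounded below by $-\operatorname{Lip}(g)|z|$. Call its limit $T_Pg(z)$. Then $T_Pg\le g$ and $T_Pg(0)=0$. The function $T_Pg$ is Lipschitz and positively $1$-homogeneous, and it is $\A$-quasiconvex by dominated convergence. Shifting $t$ gives
\[
T_Pg(z+sP)=T_Pg(z)+s\,g(P)\qquad\text{for all }z\in W,\ s\in\R .
\]
Also, if $g(z+sP')=g(z)+sc$ for some $P'$ and $c$ and for all $z,s$, then $T_Pg$ satisfies the same identity.

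Choose a basis $P_1,\dots,P_m\in\Lambda_\A$ of $W_\A$. These vectors are admissible by Corollary~\ref{cor:adm}, so we may set $\ell\coloneqq T_{P_m}\cdots T_{P_1}T_{P_0}h^\#$. By the properties above, $\ell\le h^\#$, $\ell(P_0)=h^\#(P_0)$, and $\ell$ is linear on $W_\A$. Therefore
\[
h^\#(P_0)=\ell(P_0)=\dpr{\ell,\gamma}\le\dpr{h^\#,\gamma}.\qedhere
\]
\end{proof}

\section{Proof of the characterization}

\subsection{Necessity}
Let $\{\mu_j\}$ generate $\bm\nu$, with $\A\mu_j\to0$ in $\Wrm^{-k,q}(\Omega)$. Then $\mu_j\wsto\mu$, which proves~(i). Lemma~\ref{lem:loc} gives
\begin{equation}\label{eq:small}
R_\phi(\mu_j-\mu)\to0\ \text{ in }\Lrm^q(\Td)\qquad\text{for every }\phi\in\Crm_c^\infty(\Omega).
\end{equation}

\emph{Proof of} (iii). Let $\mathbf p$ be the orthogonal projection onto $W_\A^\perp$. It annihilates the Fourier coefficients of every measure in $\Ncal$. Hence $\mathbf p(\phi\mu_j)=\mathbf pR_\phi\mu_j$, and these functions are bounded in $\Lrm^q$ by~\eqref{eq:small}. For $t>0$, test with $f(x,z)=(|\phi(x)\,\mathbf pz|-t)^+\ge0$. Since $(s-t)^+\le t^{1-q}s^q$ for $s\ge0$,
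\[
\int_\Omega|\phi(x)|\,\dpr{|\mathbf p\,\cdot|,\nu_x^\infty}\dd\lambda(x)\le\lim_{j\to\infty}I_f(\mu_j,\Omega)\le t^{1-q}\sup_j\|R_\phi\mu_j\|_{\Lrm^q}^q .
\]
Let $t\to\infty$. As $\phi$ is arbitrary, $\supp\nu_x^\infty\subset W_\A$ for $\lambda$-almost every $x$.

\emph{Proof of} (ii). For $f\in\E(W)$ put $\Theta_f\coloneqq\dpr{f,\nu}\Leb+\dpr{f^\infty,\nu^\infty}\lambda$. Note that $|\Theta_f|\le\|f\|\,\Theta_{1+|\cdot|}$ and that $\E(W)$ is separable. By differentiation of measures, almost every $x\in\Omega$ therefore has the following properties, with $z\coloneqq\ac\mu(x)$: the measure $\nu_x$ has a finite first moment and, as $r\to0$,
\begin{equation}\label{eq:leb}
\frac{|\mu-z|(B_r(x))}{\Leb(B_r(x))}\to0,\qquad
\frac{\Theta_f(B_r(x))}{\Leb(B_r(x))}\to\dpr{f,\nu_x}+\ac\lambda(x)\dpr{f^\infty,\nu_x^\infty}
\end{equation}
for all $f\in\E(W)$. Fix such a point.

Let $h$ be as in~(ii), and let $f\in\E(W)$ be $L$-Lipschitz with $f\ge h$. The envelope $g\coloneqq\QA f$ satisfies $h\le g\le f$, so $g\in\QC$ by Corollary~\ref{cor:env}. Let $B=B_r(x)\Subset\Omega$ and $\phi\in\Crm_c^\infty(B;[0,1])$. Apply Lemma~\ref{lem:jensen} to the measure $z+\phi(\mu_j-\mu)-R_\phi(\mu_j-\mu)$. By~\eqref{eq:lip} and~\eqref{eq:small},
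\[
g(z)\le I_g\big(z+\phi(\mu_j-z),\Td\big)+L|\mu-z|(B)+o(1)\qquad\text{as }j\to\infty .
\]
The set $\Td\setminus B$ contributes $(1-\Leb(B))\,g(z)$ to the right-hand side. Using $h\le g\le f$, we get
\[
\Leb(B)\,h(z)\le I_f\big(z+\phi(\mu_j-z),B\big)+L|\mu-z|(B)+o(1).
\]

The integrand $f_\phi(y,\zeta)\coloneqq f(z+\phi(y)(\zeta-z))$ belongs to $\E(\Omega;W)$. Its recession function is $\phi(y)f^\infty(\zeta)$, and it equals the constant $f(z)$ for $y\notin B$. Hence the first term on the right converges to
\[
\int_B\dpr{f_\phi(y,\cdot),\nu_y}\dd y+\int_B\phi(y)\dpr{f^\infty,\nu_y^\infty}\dd\lambda(y).
\]
Letting $\phi\uparrow\one_B$, dominated convergence yields
\[
\Leb(B)\,h(z)\le\Theta_f(B)+L|\mu-z|(B).
\]
Divide by $\Leb(B)$ and let $r\to0$. By~\eqref{eq:leb},
\[
h(z)\le\dpr{f,\nu_x}+\ac\lambda(x)\dpr{f^\infty,\nu_x^\infty}.
\]
Finally, let $f$ run through the sequence of Lemma~\ref{lem:basic}(c). Monotone convergence gives~(ii).

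\subsection{Sufficiency}
Assume (i)--(iii). We construct a sequence of $\A$-free measures that generates $\bm\nu$, which also proves the last assertion of Theorem~\ref{thm:char}.

\emph{Step 1. Mollifying the singular part.} We have $\mu^s=P\lambda^s$ with $P(y)\coloneqq\dpr{\id,\nu_y^\infty}$. Let $h\in\QC$. By (iii), Corollary~\ref{cor:adm} and Lemma~\ref{lem:kk}, $h^\#(P(y))\le\dpr{h^\#,\nu_y^\infty}$ for $\lambda^s$-almost every $y$. Proposition~\ref{prop:avg} with $\phi=\rho_j(x-\cdot)$ then gives, for all $x\in\Omega$ and $z\in W$,
\begin{equation}\label{eq:smear}
h\big(z+(\rho_j*\mu^s)(x)\big)\le h(z)+\int_\Omega\rho_j(x-y)\,\dpr{h^\#,\nu_y^\infty}\dd\lambda^s(y).
\end{equation}

Put $v_j\coloneqq\ac\mu+\rho_j*\mu^s\in\Lrm^1(\Omega;W)$. For a Lipschitz $f\in\E(\Omega;W)$, define
\begin{multline*}
J_j[f](x)\coloneqq\dpr{f(x,\cdot),\nu_x}+\ac\lambda(x)\dpr{f^\infty(x,\cdot),\nu_x^\infty}\\
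+\int_\Omega\rho_j(x-y)\,\dpr{f^\infty(x,\cdot),\nu_y^\infty}\dd\lambda^s(y).
\end{multline*}
This expression is linear in $f$. Since $\lambda(\partial\Omega)=0$, Fubini's theorem and dominated convergence give
\begin{equation}\label{eq:limit}
\int_\Omega J_j[f]\dd x\to\ddpr{f,\bm\nu}.
\end{equation}
We claim that, at every point $x$ where (ii) holds,
\begin{equation}\label{eq:dom}
\QA f(x,v_j(x))\le J_j[f](x).
\end{equation}
Indeed, let $h\coloneqq\QA f(x,\cdot)$. If $h\equiv-\infty$, there is nothing to prove. Otherwise $h\in\QC$ by Corollary~\ref{cor:env}. Apply~\eqref{eq:smear} with $z=\ac\mu(x)$, bound $h(z)$ by~(ii), and use $h\le f(x,\cdot)$ and $h^\#\le f^\infty(x,\cdot)$.

\emph{Step 2. Separation.} Let $\{f_i\}$ be a dense sequence of Lipschitz integrands in $\E(\Omega;W)$, with $f_1(x,z)=|z|$. For each $j$, let $K\subset\R^j$ be the set given by Lemma~\ref{lem:relax} for $U=\Omega$, $v=v_j$ and $F=(f_1,\dots,f_j)$. By~\eqref{eq:dom} and~\eqref{eq:support}, the vector
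\[
p^*\coloneqq\Big(\int_\Omega J_j[f_i]\dd x\Big)_{i\le j}
\]
satisfies $a\cdot p^*\ge\inf_{p\in K}a\cdot p$ for every $a\in\R^j$. Since $K$ is closed and convex, $p^*\in K$. Hence there is $w_j\in\Tcal$ such that
\[
\Big|\int_\Omega f_i(x,v_j+w_j)\dd x-\int_\Omega J_j[f_i]\dd x\Big|\le\frac1j\qquad\text{for all }i\le j .
\]
By~\eqref{eq:limit}, the sequence $\{v_j+w_j\}$ is bounded in $\Lrm^1(\Omega)$ and generates $\bm\nu$. Moreover, $v_j-\rho_j*\mu=\ac\mu-\rho_j*\ac\mu\to0$ in $\Lrm^1(\Omega)$. By Lemma~\ref{lem:basic}(b), the fields
\[
\mu_j\coloneqq(\rho_j*\mu+w_j)|_\Omega
\]
also generate $\bm\nu$. In particular $\mu_j\wsto\mu$. By (i), $\mu_j$ is $\A$-free at distance greater than $1/j$ from $\partial\Omega$.

\emph{Step 3. The constraint near the boundary.} Fix $\phi\in\Crm_c^\infty(\Omega;[0,1])$. For large $j$ we have $\phi\A(\mu_j-\mu)=0$. By Lemma~\ref{lem:loc}, the measures
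\[
\tilde\mu_j\coloneqq\mu+\phi(\mu_j-\mu)-R_\phi(\mu_j-\mu)
\]
are $\A$-free on $\Omega$, and $R_\phi(\mu_j-\mu)\to0$ in $\Lrm^q$. Consequently,
\[
\limsup_{j\to\infty}|\tilde\mu_j-\mu_j|(\Omega)\le\ddpr{(1-\phi)\otimes|\cdot|,\bm\nu}+\int_\Omega(1-\phi)\dd|\mu| .
\]
The right-hand side tends to zero as $\phi\uparrow\one_\Omega$, because $\lambda(\partial\Omega)=0$. So the total variation distance from $\mu_j$ to the space of $\A$-free measures on $\Omega$ tends to zero. By Lemma~\ref{lem:basic}(b), $\bm\nu$ is generated by $\A$-free measures. This completes the proof of Theorem~\ref{thm:char}.\qed

\begin{thebibliography}{99}

\bibitem{Al} G.~Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{123} (1993).

\bibitem{AB} J.-J.~Alibert and G.~Bouchitt\'e, \emph{Non-uniform integrability and generalized Young measures}, J. Convex Anal. \textbf{4} (1997).

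\bibitem{AR} A.~Arroyo-Rabasa, \emph{Characterization of generalized Young measures generated by $\A$-free measures}, Arch. Ration. Mech. Anal. \textbf{242} (2021); arXiv:1908.03186.

\bibitem{AA} A.~Arroyo-Rabasa and A.~Aussedat, \emph{Quantified rigidity of $\A$-free Young measure concentrations}, arXiv:2606.16762 (2026).

\bibitem{ADR} A.~Arroyo-Rabasa, G.~De~Philippis and F.~Rindler, \emph{Lower semicontinuity and relaxation of linear-growth integral functionals under PDE constraints}, Adv. Calc. Var. \textbf{13} (2020).

\bibitem{BCMS} M.~Ba\'ia, M.~Chermisi, J.~Matias and P.~M.~Santos, \emph{Lower semicontinuity and relaxation of signed functionals with linear growth in the context of $\A$-quasiconvexity}, Calc. Var. Partial Differential Equations \textbf{47} (2013).

\bibitem{BMS} M.~Ba\'ia, J.~Matias and P.~M.~Santos, \emph{Characterization of generalized Young measures in the $\A$-quasiconvexity context}, Indiana Univ. Math. J. \textbf{62} (2013).

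\bibitem{BFL} A.~Braides, I.~Fonseca and G.~Leoni, \emph{$\A$-quasiconvexity: relaxation and homogenization}, ESAIM Control Optim. Calc. Var. \textbf{5} (2000).

\bibitem{DR} G.~De~Philippis and F.~Rindler, \emph{On the structure of $\A$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016).

\bibitem{DRbd} G.~De~Philippis and F.~Rindler, \emph{Characterization of generalized Young measures generated by symmetric gradients}, Arch. Ration. Mech. Anal. \textbf{224} (2017).

\bibitem{DM} R.~J.~DiPerna and A.~J.~Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. \textbf{108} (1987).

\bibitem{FM} I.~Fonseca and S.~M\"uller, \emph{$\A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. \textbf{30} (1999).

\bibitem{GR} L.~Gennaioli and F.~Rindler, \emph{Concentration phenomena and the Vanishing Mass Conjecture}, arXiv:2608.20899 (2026).

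\bibitem{KP1} D.~Kinderlehrer and P.~Pedregal, \emph{Characterizations of Young measures generated by gradients}, Arch. Ration. Mech. Anal. \textbf{115} (1991).

\bibitem{KP2} D.~Kinderlehrer and P.~Pedregal, \emph{Gradient Young measures generated by sequences in Sobolev spaces}, J. Geom. Anal. \textbf{4} (1994).

\bibitem{KK} B.~Kirchheim and J.~Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. \textbf{221} (2016).

\bibitem{KRa} J.~Kristensen and B.~Rai\c{t}\u{a}, \emph{Oscillation and concentration in sequences of PDE constrained measures}, Arch. Ration. Mech. Anal. \textbf{246} (2022); arXiv:1912.09190.

\bibitem{KRi} J.~Kristensen and F.~Rindler, \emph{Characterization of generalized gradient Young measures generated by sequences in $\Wrm^{1,1}$ and $\mathrm{BV}$}, Arch. Ration. Mech. Anal. \textbf{197} (2010).

\bibitem{Ra} B.~Rai\c{t}\u{a}, \emph{Potentials for $\A$-quasiconvexity}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

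\bibitem{Ri1} F.~Rindler, \emph{Lower semicontinuity and Young measures in $\mathrm{BV}$ without Alberti's rank-one theorem}, Adv. Calc. Var. \textbf{5} (2012).

\bibitem{Ri2} F.~Rindler, \emph{A local proof for the characterization of Young measures generated by sequences in $\mathrm{BV}$}, J. Funct. Anal. \textbf{266} (2014).

\bibitem{Sc} S.~Scalabrino, \emph{Geometric rigidity principles for $\mathscr A$-free Young measures}, arXiv:2610.22560 (2026).

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
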